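# One analytic function proves both halves of the Carlen–Lieb theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen and Lieb proved that $A\mapsto \operatorname{Tr}(B^*A^pB)^{q/p}$ is convex for $1\le p\le 2$, $q\ge1$, and concave for $0<p\le q\le 1$. We prove both statements with one short argument that uses only the polar decomposition, the Cauchy–Schwarz inequality and the scalar three-lines theorem. The two sides of Jensen's inequality turn out to be the values of one entire function at two mirror-image points. The direction of the inequality depends on which point lies in a fixed trapezoid. We also prove all the remaining assertions of their theorem, including the failure for $p>2$.

## 1. Introduction

For $p,q>0$, positive semidefinite matrices $A,A_1,\dots,A_m$, and a fixed $n\times n$ matrix $B$, put

$$
\begin{aligned}
\Upsilon(A)&=\operatorname{Tr}\big[(B^*A^pB)^{q/p}\big],\\
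\Psi(A)&=\Big(\operatorname{Tr}\big[(\operatorname{Tr}_2A^p)^{q/p}\big]\Big)^{1/q},\\
\Phi(A_1,\dots,A_m)&=\Big(\operatorname{Tr}\big[(A_1^p+\dots+A_m^p)^{q/p}\big]\Big)^{1/q}.
\end{aligned}
$$

The arguments of $\Upsilon$ and $\Phi$ act on $\mathbb C^n$. The argument of $\Psi$ acts on $\mathbb C^m\otimes\mathbb C^n$, and $\operatorname{Tr}_2$ is the partial trace over the second factor.

**Theorem** (Carlen–Lieb [5, Theorem 1.1]).

1. *If $1\le p\le2$ and $q\ge1$, then $\Upsilon$ and $\Psi$ are convex and $\Phi$ is jointly convex.*
2. *If $0<p\le q\le1$, then $\Upsilon$ and $\Psi$ are concave and $\Phi$ is jointly concave.*
3. *If $p>2$ and $q\ne p$, then none of the three functions is convex or concave.*

Parts 1 and 2 hold for all $m,n,B$. Part 3 asserts that counterexamples exist, since degenerate choices such as $B=0$ must be excluded. We give counterexamples for all $m,n\ge2$, with $B$ a rank-one projection.

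### Earlier proofs

Epstein [8] proved the concavity of $\Upsilon$ for $q=1$ using Herglotz functions. Carlen and Lieb [4] treated $\Phi$ and $\Psi$ for $q=1$, leaving $1<p<2$ open, and proved the full theorem in [5]. The shortest proofs I know of follow one of two routes.

**Through the theorems of Lieb and Ando.** The proof in [5] starts from Lieb's concavity theorem [11] and Ando's convexity theorem [1]. It transfers them to $\Upsilon$ by variational formulas, and treats convexity for $q>p$ separately. Zhang [14] streamlined the transfer using Hölder's inequality for Schatten norms. Effros [7] and Nikoufar, Ebadian and Eshaghi Gordji [12] gave short proofs of the inputs by operator perspectives, starting from the operator concavity or convexity of $t^p$. Variants and extensions of this route appear in [6, 9] and, recently, in [13].

**Through interpolation, followed by a variational formula.** Huang [10] proved the concavity of $\Upsilon$ by Stein–Hirschman interpolation, together with the operator concavity of $t^q$. Zhang [15, Theorem 1.1] deduced a three-variable convexity theorem from Epstein's theorem, using a variational formula and the Hölder and Minkowski inequalities for Schatten norms. The convexity of $\Upsilon$ follows by specializing the variables. For related uses of interpolation, see [2, 3].

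### What is new

The contribution is the proof. Let $x$ be the value of $\Upsilon$ at an average of matrices, and let $y$ be the average of its values. We write down one scalar function $f(z,w)$ such that

$$
f\Big(\frac p2,\frac p{2q}\Big)=y,\qquad f\Big(1-\frac p2,\,1-\frac p{2q}\Big)=x,
$$

and such that $|f(a,b)|\le x^by^{1-b}$ on a trapezoid that does not depend on $p$ or $q$. The bound needs checking only at the four corners, where it is the Cauchy–Schwarz inequality.

This gives convexity and concavity together, for the whole range of $q$. The proof does not use the theorems of Lieb, Ando or Epstein. It also needs no operator convexity or monotonicity, no variational formula, and no Hölder, Minkowski or interpolation theorem for Schatten norms. Its one analytic tool is the following classical fact.

**Three-lines theorem.** *If an entire function $\varphi$ is bounded on the strip $0\le\operatorname{Re}\zeta\le1$, and $|\varphi|\le1$ on the two boundary lines, then $|\varphi|\le1$ on the strip.*

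(Apply the maximum principle to $\varphi(\zeta)/(1+\varepsilon\zeta)$ on tall rectangles, and let $\varepsilon\downarrow0$.)

Several ideas are borrowed. The maximum principle entered the subject in [11], and complexifying the exponents in a pairing is Thorin's method. Products of the form $A_j^zA^{-z}UX^w$, with $w$ proportional to $z$, occur in [10]. A link between the exponents $p$ and $2-p$ is implicit in [15]. To my knowledge, the evaluation of one function at both mirror points, and the resulting direct proof of both halves, are new.

## 2. Convexity and concavity of $\Upsilon$

Fix $0<\lambda<1$. For any quantity indexed by $j=1,2$, write $\mathbb E\,c_j=\lambda c_1+(1-\lambda)c_2$. Given $A_1,A_2$, set $A=\mathbb EA_j$. We must compare

$$
x=\Upsilon(A)\qquad\text{and}\qquad y=\mathbb E\,\Upsilon(A_j).
$$

By continuity we may assume that $A_1$, $A_2$ and $B$ are invertible. Then $x,y>0$.

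Put $\alpha=p/2$ and $\beta=p/(2q)$. Write the polar decompositions of $A^\alpha B$ and $A_j^\alpha B$ as

$$
A^\alpha B=UX^\beta,\qquad A_j^\alpha B=U_jX_j^\beta, \tag{1}
$$

with $U,U_j$ unitary and $X,X_j$ positive definite. Then $X=(B^*A^pB)^{q/p}$, and likewise for $X_j$. Hence $x=\operatorname{Tr}X$ and $y=\mathbb E\operatorname{Tr}X_j$. For $z,w\in\mathbb C$ define

$$
\boxed{\,f(z,w)=\mathbb E\operatorname{Tr}\big[X_j^{1-w}\,W_j\,X^w\big],\qquad W_j=U_j^*A_j^zA^{-z}U.\,}
$$

### Step 1. Both $x$ and $y$ are values of $f$

By (1), $A^{-\alpha}UX^\beta=B$. Therefore

$$
f(\alpha,\beta)=\mathbb E\operatorname{Tr}\big[X_j^{1-\beta}U_j^*A_j^\alpha B\big]=\mathbb E\operatorname{Tr}X_j=y. \tag{2}
$$

Taking adjoints in (1) gives $X_j^\beta U_j^*=B^*A_j^\alpha$ and $B^*A^\alpha U=X^\beta$. Since $\mathbb EA_j=A$,

$$
f(1-\alpha,1-\beta)=\mathbb E\operatorname{Tr}\big[B^*A_jA^{\alpha-1}UX^{1-\beta}\big]=\operatorname{Tr}\big[B^*A^{\alpha}UX^{1-\beta}\big]=x. \tag{3}
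$$

### Step 2. A bound on a trapezoid

**Lemma.** *Let $T=\{(a,b):0\le a\le\frac12,\ a\le b\le1\}$. For every $(a,b)\in T$,*

$$
|f(z,w)|\le x^b\,y^{1-b}\quad\text{whenever }\operatorname{Re}z=a,\ \operatorname{Re}w=b. \tag{4}
$$

*Proof.* By the spectral theorem, $g(z,w)=x^{-w}y^{w-1}f(z,w)$ is a finite linear combination of exponentials $e^{\mu z+\nu w}$ with $\mu,\nu$ real. So $g$ is entire, and it is bounded when $\operatorname{Re}z$ and $\operatorname{Re}w$ are bounded.

The set of points $(a,b)\in\mathbb R^2$ satisfying (4) is convex. Indeed, given two such points $u_0,u_1$ and any $v\in\mathbb R^2$, apply the three-lines theorem to $\zeta\mapsto g\big((1-\zeta)u_0+\zeta u_1+iv\big)$. It therefore suffices to check the four corners

$$
(0,0),\qquad(0,1),\qquad(\tfrac12,1),\qquad(\tfrac12,\tfrac12).
$$

Write $N(S_j)=\mathbb E\operatorname{Tr}S_j^*S_j$. Unitary factors on either side of $S_j$ do not change $N$, and imaginary powers of positive definite matrices are unitary. The Cauchy–Schwarz inequality reads

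$$
|\mathbb E\operatorname{Tr}R_jS_j|^2\le N(R_j)\,N(S_j).
$$

If $a=0$, each $W_j$ is unitary. If $a=\frac12$, then

$$
\mathbb E\,W_j^*W_j=U^*A^{-\bar z}\,(\mathbb EA_j)\,A^{-z}U=I.
$$

In both cases $N(W_jX^{1/2})=x$.

At the three corners other than $(0,0)$, use cyclicity of the trace to write

$$
f(z,w)=\mathbb E\operatorname{Tr}\big[(X^{w-1/2}X_j^{1-w})\,(W_jX^{1/2})\big].
$$

- If $b=1$, then $X_j^{1-w}$ is unitary, so the first factor has $N=x$. Thus $|f|\le x$.
- If $b=\frac12$, then $X^{w-1/2}$ is unitary, so the first factor has $N=y$. Thus $|f|\le\sqrt{xy}$.

At $(0,0)$, write $f(z,w)=\mathbb E\operatorname{Tr}\big[X_j^{1/2}\,(X_j^{1/2-w}W_jX^w)\big]$. Since $X_j^{-w}W_jX^w$ is unitary, both factors have $N=y$. Thus $|f|\le y$. ∎

### Step 3. Conclusion

If $0<p\le q\le1$, then $\alpha\le\beta\le\frac12$, so $(\alpha,\beta)\in T$. By (2) and (4),

$$
y\le x^\beta y^{1-\beta}.
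$$

Hence $y\le x$, and **$\Upsilon$ is concave**.

If $1\le p\le2$ and $q\ge1$, then $\frac12\le\alpha\le1$ and $0<\beta\le\alpha$, so $(1-\alpha,1-\beta)\in T$. By (3) and (4),

$$
x\le x^{1-\beta}y^{\beta}.
$$

Hence $x\le y$, and **$\Upsilon$ is convex**. ∎

## 3. The functions $\Psi$ and $\Phi$

Both functions are restrictions of $\Upsilon^{1/q}$ in a larger dimension, so the group averaging used in [5] is not needed.

Define $L_k:\mathbb C^m\to\mathbb C^m\otimes\mathbb C^n$ by $L_kv=v\otimes e_k$, so that $\operatorname{Tr}_2M=\sum_{k=1}^nL_k^*ML_k$. Stack $L_1,\dots,L_n$ in a block column, and append zero columns to get a square matrix $B$. Let $\tilde A=A\oplus\dots\oplus A$, with $n$ summands. Then

$$
B^*\tilde A^pB=(\operatorname{Tr}_2A^p)\oplus0,\qquad\text{so}\qquad\Psi(A)^q=\Upsilon(\tilde A).
$$

By Section 2, $\Psi^q$ is convex in case 1 and concave in case 2.

The power $q$ is removed by the usual homogeneity argument, as in [5]. The function $\Psi$ is homogeneous of degree one and positive on nonzero matrices. For nonzero $A,A'\ge0$, put $s=\Psi(A)$ and $s'=\Psi(A')$. The matrix $(A+A')/(s+s')$ is a convex combination of $A/s$ and $A'/s'$, at both of which $\Psi^q=1$. Hence $\Psi(A+A')\le s+s'$ in case 1, and $\Psi(A+A')\ge s+s'$ in case 2. By homogeneity, $\Psi$ is convex or concave, respectively.

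Finally, with $\Psi$ taken on $\mathbb C^n\otimes\mathbb C^m$,

$$
\Phi(A_1,\dots,A_m)=\Psi\Big(\sum_{j=1}^mA_j\otimes e_je_j^*\Big). \tag{5}
$$

This completes the proof of parts 1 and 2. ∎

## 4. Failure for $p>2$

Let $p>2$ and $q\neq p$. By (5), it suffices to treat $\Upsilon$ and $\Phi$. We take $m=n=2$; larger sizes follow by padding with zeros. Put

$$
P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad h(A)=\operatorname{Tr}BA^p.
$$

For this $B$ we have $\Upsilon=h^{q/p}$.

**Neither function is concave.** Since $J/2$ is an orthogonal projection, for $t\ge0$ we have

$$
\Upsilon\big(I+(t-1)J/2\big)=\Big(\frac{1+t^p}2\Big)^{q/p},\qquad\Phi(tI,I)=2^{1/q}(1+t^p)^{1/p}.
$$

Both expressions are strictly increasing in $t$ and have derivative zero at $t=0$. So neither is concave.

**$\Upsilon$ is not convex.** For $t>0$, the symmetric matrix $P+tJ$ has positive entries. Its largest eigenvalue $\mu\ge1$ therefore has a unit eigenvector $(u_1,u_2)$ with nonnegative entries. The second row of the eigenvalue equation gives $\mu u_2=t(u_1+u_2)\ge t$. Hence

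$$
h(P+tJ)\ge\mu^pu_2^2\ge t^2,\qquad\text{whereas}\qquad h(2P)=0,\quad h(2tJ)=\tfrac12(4t)^p.
$$

Since $p>2$, for small $t$ the value of $h$ at the midpoint of $2P$ and $2tJ$ exceeds its values at both endpoints. So no positive power of $h$ is convex.

**$\Phi$ is not convex, even in its first variable.** We differentiate as in [4, 5]. Suppose that $\Phi(\cdot,D)$ is convex for every positive definite $D$. Since $\Phi(t^{1/p}A,D)^q=\operatorname{Tr}\big[(D^p+tA^p)^{q/p}\big]$,

$$
\lim_{t\downarrow0}\frac{\Phi(t^{1/p}A,D)-\Phi(0,D)}t=\frac1p\,(\operatorname{Tr}D^q)^{1/q-1}\,\operatorname{Tr}\big[D^{q-p}A^p\big].
$$

Each difference quotient is convex in $A$, so $A\mapsto\operatorname{Tr}[D^{q-p}A^p]$ is convex. Because $q\ne p$, we may take $D=(B+\varepsilon I)^{1/(q-p)}$. Letting $\varepsilon\downarrow0$ shows that $h$ is convex, a contradiction.

This proves part 3 and completes the proof of the Theorem. ∎

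## 5. A supplement: the same proof in two variables

This section is not needed for the Theorem. It shows that one more factor in $f$ yields the results from which the Theorem is usually deduced. For positive definite $A,C$ and $s>0$, let

$$
F(A,C)=\operatorname{Tr}\big[(C^{r/2}B^*A^pBC^{r/2})^s\big].
$$

**Proposition.** *The function $F$ is jointly concave if $0\le p,r\le1$, $s\ge\frac12$ and $s(p+r)\le1$. It is jointly convex if $1\le p\le2$, $-1\le r\le0$ and $s(p+r)\ge1$.*

For $s=1$ these are the theorems of Lieb and Ando. The general concavity statement is due to Hiai [9]. The convexity statement is the Carlen–Frank–Lieb conjecture, proved by Zhang [14].

*Proof.* Assume that $B$ is invertible. Let $A=\mathbb EA_j$, $C=\mathbb EC_j$, $x=F(A,C)$ and $y=\mathbb EF(A_j,C_j)$. Put $\alpha=p/2$, $\gamma=r/2$ and $\beta=1/(2s)$. Replace (1) by

$$
A^\alpha BC^\gamma=UX^\beta,\qquad A_j^\alpha BC_j^\gamma=U_jX_j^\beta.
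$$

With $W_j$ as before, set

$$
f(z,\xi,w)=\mathbb E\operatorname{Tr}\big[X_j^{1-w}W_jX^wV_j\big],\qquad V_j=C^{-\xi}C_j^{\xi}.
$$

The computations (2) and (3) now give $f(\alpha,\gamma,\beta)=y$ and $f(1-\alpha,-\gamma,1-\beta)=x$. In the second, the factors $C_j^{\gamma}$ and $C_j^{-\gamma}$ cancel under the trace.

Let $(a,c,b)=\operatorname{Re}(z,\xi,w)$. We claim that $|f|\le x^by^{1-b}$ on the polytope $0\le a,c\le\frac12$, $a+c\le b\le1$. As in the Lemma, it suffices to check the vertices, where $a,c\in\{0,\frac12\}$ and $b\in\{a+c,1\}$. There $\mathbb EW_j^*W_j=\mathbb EV_jV_j^*=I$. Moreover, $W_j$ is unitary if $a=0$, and $V_j$ is unitary if $c=0$. Apply Cauchy–Schwarz to the following factorizations.

| Vertex $(a,c,b)$ | Factors under the trace | Values of $N$ |
|---|---|---|
| any with $b=1$ | $(X_j^{1-w}W_jX^{1/2})\,(X^{w-1/2}V_j)$ | $x,\ x$ |
| $(\frac12,0,\frac12)$ | $(W_jX^w)\,(V_jX_j^{1-w})$ | $x,\ y$ |
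| $(0,\frac12,\frac12)$ | $(X_j^{1-w}W_j)\,(X^wV_j)$ | $y,\ x$ |
| $(0,0,0)$ | $X_j^{1/2}\,(X_j^{1/2-w}W_jX^wV_j)$ | $y,\ y$ |

This proves the claim. Under the first set of hypotheses the polytope contains $(\alpha,\gamma,\beta)$, so $y\le x$. Under the second it contains $(1-\alpha,-\gamma,1-\beta)$, so $x\le y$. ∎
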